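\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Weak polynomial identities of representations of $sl_2$]
{Cocharacters for the weak polynomial identities of all representations of $sl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16R10; 16R30; 17B01; 17B35; 20C30.}
\keywords{weak polynomial identities, cocharacter sequence, enveloping algebra, classical invariant theory}

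\begin{abstract}
Let $\varrho$ be a representation of the Lie algebra $sl_2(K)$ over a field $K$ of characteristic 0,
of any dimension and not necessarily irreducible.
We give an explicit formula for the cocharacter sequence of the weak polynomial identities of $\varrho$.
The irreducible representations of dimension 2 and 3 were treated by Procesi and by Domokos and Drensky, respectively,
and the irreducible case of our formula solves a problem of the latter two authors.
For the $q$-dimensional irreducible representation the largest multiplicity is $\lceil q^2/4\rceil$
(the earlier upper bound was $3^{q-2}$), and the codimensions are expressed by trinomial coefficients.
For a finite dimensional representation of an arbitrary complex simple Lie algebra
we find the multiplicities of the diagrams with sufficiently many columns of maximal height,
and the asymptotics of the codimensions.
\end{abstract}

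\maketitle

\section{Introduction}\label{sec:intro}

The starting point of this paper is the work of Domokos and Drensky \cite{DD}, who computed
the cocharacter sequence of the weak polynomial identities of the three-dimensional irreducible representation of $sl_2(K)$.
In \cite[Problem 3.10]{DD} they asked for the same for an irreducible representation of any dimension $q$, including $q=\infty$.
We solve this problem, and we also remove the assumption of irreducibility.

Throughout, $K$ is a field of characteristic zero, $\g=sl_2(K)$, and $\varrho:\g\to\End_K(V)$ is a non-zero Lie algebra homomorphism.
Cocharacters are not affected by field extensions, so we take $K$ algebraically closed;
the results then apply to every form of $sl_2$, in particular to $so_3$.
Write $m_\lambda(\varrho)$ for the multiplicity of the irreducible character $\chi_\lambda$ in the cocharacter sequence of $\varrho$.
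It is $0$ if the partition $\lambda$ has more than three parts, and $1$ if $\lambda$ has only one part.
For $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ put
\[
a=\lambda_1-\lambda_2,\qquad b=\lambda_2-\lambda_3,\qquad c=\lambda_3,
\]
\begin{equation}\label{eq:Omega}
\Omega_\lambda=\{(i,k)\in\mathbb N_0^2\mid i\le a,\ k\le b,\ k\equiv b,\text{ and } i\equiv a\text{ if }k=0\}.
\end{equation}
All congruences in the paper are modulo $2$.
For the irreducible representation of dimension $q$ and for $\lambda_2>0$ the answer is
\[
m_\lambda(\varrho)=|\{(i,k)\in\Omega_\lambda\mid i+k<q\}|.
\]
This holds for $q=\infty$ as well, except that the pair $(0,0)$ must be omitted if the Casimir element acts as zero
(Theorem~\ref{thm:irreducible}).
It follows that for finite $q$ the largest multiplicity is $\lceil q^2/4\rceil$ (Corollary~\ref{cor:bound}).
Domokos \cite{Do1} had placed this number between $q-1$ and $3^{q-2}$.

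Our main result is Theorem~\ref{thm:main}, which covers all representations.
The annihilator of $V$ in the enveloping algebra $U=U(\g)$ determines a number $d\in\mathbb N_0\cup\{\infty\}$
and a finite set $Q$ of positive integers, and for $\lambda_2>0$ we prove
\[
m_\lambda(\varrho)=\sum_{(i,k)\in\Omega_\lambda}\min\Big\{c+1+\frac{b-k}2,\ d+|Q(i,k)|\Big\}-\delta_\lambda .
\]
Here $Q(i,k)$ is an explicit subset of $Q$ (Definition~\ref{def:detect}), and $\delta_\lambda=1$ if $a$ and $b$ are both even,
whereas $\delta_\lambda=0$ otherwise.
The proof has two steps. In Section~\ref{sec:values} we identify the highest weight vectors of weight $\lambda$,
modulo the weak identities of $(U,\g)$, with an explicit subspace of $U$.
In Section~\ref{sec:main} we use Gegenbauer polynomials and the Cayley--Hamilton theorem
to find the intersection of this subspace with every ideal of $U$.

In Section~\ref{sec:covariants} we compare the relatively free algebra of an irreducible representation
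with the algebra of equivariant polynomial maps, and compute the codimensions.
In Section~\ref{sec:simple} we turn to finite dimensional representations of a complex simple Lie algebra of any dimension $N$.
There we obtain $m_\lambda$ only when $\lambda_N$ is sufficiently large.
This is enough to show that the codimensions are asymptotic to a constant multiple of $n^{-N/2}N^n$
(Theorem~\ref{thm:simple} and Corollary~\ref{cor:asymptotics}).

\section{Preliminaries}\label{sec:prel}

Our general references are the following:
\begin{itemize}
\item the book of Razmyslov \cite{Ra2} for identities of representations;
\item the book of Drensky \cite[Chapter 12]{Dr2} for the use of the symmetric and general linear groups in PI-theory;
\item the book of Dixmier \cite{Di} for enveloping algebras.
\end{itemize}

\subsection{Weak polynomial identities}

\begin{definition}
Let $\varrho:L\to\End_K(V)$ be a representation of a Lie algebra $L$.
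An element $w(x_1,\dots,x_n)$ of the free associative algebra is a \emph{weak polynomial identity of $\varrho$}
if it vanishes under all substitutions from $\varrho(L)$.
The symmetric group $S_n$ acts on the multilinear polynomials in $x_1,\dots,x_n$ taken modulo the weak identities.
The character $\sum_{\lambda\vdash n}m_\lambda(\varrho)\chi_\lambda$ of this module is the $n$th \emph{cocharacter} of $\varrho$,
and its dimension $c_n(\varrho)$ is the $n$th \emph{codimension}.
\end{definition}

The notion goes back to Razmyslov \cite{Ra1}, who also found bases of the weak identities
of the irreducible representations of $sl_2$, see \cite[Theorem 38.1]{Ra2} and the survey \cite{Dr3}.
These identities are also the subject of a paper of Trishin \cite{T}, which we have not been able to consult.
The cocharacter sequence of the $q$-dimensional irreducible representation was computed for $q=2$ by Procesi \cite{P}
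and for $q=3$ in \cite[Theorem 3.7]{DD}.
These are the non-trivial cases listed as known by Domokos in \cite{Do1}, where it is proved for all $q\ge2$
that $m_\lambda\le 3^{q-2}$ and $m_{(q-1,1)}=q-1$.
Minimal generators of the related algebra of equivariant maps were found in \cite{Do2}.
For any finite dimensional representation of a Lie algebra, Gordienko \cite{G} showed that
$\lim\sqrt[n]{c_n(\varrho)}$ exists and is an integer.

\subsection{The enveloping algebra of $sl_2(K)$ and its ideals}

We identify $\g$ with $K^3$, equipped with the cross product and the standard bilinear form $(\ ,\ )$.
Thus $\g$ has an orthonormal basis $J_1,J_2,J_3$ with
\[
[J_1,J_2]=J_3,\qquad [J_2,J_3]=J_1,\qquad [J_3,J_1]=J_2,
\]
and $\mathrm{SO}_3(K)$ acts by automorphisms on $\g$ and $U$. Put
\[
h=\sqrt{-1}\,J_1,\quad e=\sqrt{-1}\,J_2-J_3,\quad f=\sqrt{-1}\,J_2+J_3,\quad C=-(J_1^2+J_2^2+J_3^2).
\]
Then $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$, and
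\[
C=fe+h(h+1)=ef+h(h-1).
\]
On the $q$-dimensional irreducible module $V_q$ the Casimir element $C$ acts as $\gamma_q=(q^2-1)/4$,
and $h$ has the characteristic polynomial
\[
\pi_q(t)=\prod_{j=1}^q\Big(t-\frac{q+1}2+j\Big).
\]
This polynomial is even or odd. We set $\pi_q=1$ for $q\le0$.

Under the adjoint action $e^j$ generates an irreducible submodule $H_j\subset U$ of dimension $2j+1$,
and $U=\bigoplus_{j\ge0}K[C]\otimes H_j$, see \cite[Chapter 8]{Di}.
Two-sided ideals are stable under $\ad\g$, hence under $\mathrm{SO}_3(K)$.
Write $A_q=\Ann V_q$; in particular, $A_1=\g U$ is the augmentation ideal.
The ideals of $U$ were classified by Bavula \cite{Ba} and Catoiu \cite{C}.
We include a proof of the version that we need.

\begin{lemma}\label{lem:ideals}
Every non-zero two-sided ideal $\mathcal A$ of $U$ can be written uniquely as
$g(C)\bigcap_{q\in Q}A_q$, where $g$ is a monic polynomial and $Q$ is a finite set of positive integers
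(the empty intersection is $U$).
\end{lemma}

\begin{proof}
Let $g_j$ be the generator, monic or zero, of $\{p\in K[C]\mid pe^j\in\mathcal A\}$.
Then $\mathcal A=\bigoplus_j g_jK[C]H_j$, and $g_{j+1}$ divides $g_j$. The ideal $Ue^{j+1}U$ contains
\[
fe^{j+1}=(C-h(h+1))e^j\quad\text{and}\quad e^{j+1}f=(C-(h-j)(h-j-1))e^j.
\]
So it contains their difference $(j+1)(2h-j)e^j$, and therefore $(C-\gamma_{j+1})e^j$.
Hence $g_j$ divides $(C-\gamma_{j+1})g_{j+1}$.
It follows that no $g_j$ is zero, and that $g_{q-1}/g_q$ equals $C-\gamma_q$ for $q$ in a finite set $Q$ and $1$ for all other $q$.
Thus $g_j=g(C)\prod_{q\in Q,\,q>j}(C-\gamma_q)$, with $g$ and $Q$ uniquely determined.
Since $e^j\in A_q$ exactly when $j\ge q$, the same polynomials $g_j$ belong to the ideal $g(C)\bigcap_{q\in Q}A_q$.
\end{proof}

\begin{definition}\label{def:type}
Apply Lemma~\ref{lem:ideals} to $\mathcal A=A_1\cap\Ann V$, and put $d=\deg g$.
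We call $(d,Q)$ the \emph{type} of $\varrho$. If $\mathcal A=0$, the type is $(\infty,\emptyset)$.
\end{definition}

We have $d=0$ if and only if $\varrho(U)$ is finite dimensional,
and then $Q$ consists of $1$ and the dimensions of the irreducible summands of $V$.
If $V$ is irreducible and infinite dimensional, then $C$ acts as a scalar $\gamma$ by Quillen's lemma \cite[Section 2.6]{Di}.
As $\Ann V$ has infinite codimension, it equals $(C-\gamma)U$ by Lemma~\ref{lem:ideals}.
So the type is $(1,\{1\})$ if $\gamma\ne0$, and $(1,\emptyset)$ if $\gamma=0$.

We write the symmetric algebra of $\g$ as $S=K[y_1,y_2,y_3]$, where $y_j$ corresponds to $J_j$, and set
\[
\omega=y_1^2+y_2^2+y_3^2,\qquad y_\pm=\sqrt{-1}\,y_2\mp y_3,\qquad \Delta=\sum_{j=1}^3\partial^2/\partial y_j^2.
\]
The symmetrization $\sigma:S\to U$ is a $\g$-module isomorphism, and $\Delta$ is a $\g$-module endomorphism of $S$.
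Let $S_{\le r}$ be the space of polynomials of degree at most $r$ in the two variables $y_2,y_3$ together.
Let $U_{\le r}$ be the span of the words in $J_1,J_2,J_3$ with at most $r$ letters different from $J_1$.
Replacing two adjacent letters by their commutator does not increase the number of such letters,
so induction on the length of the words gives $\sigma(S_{\le r})=U_{\le r}$.

\subsection{Representation theory of $\mathrm{GL}_p(K)$}

The group $\mathrm{GL}_p(K)$ acts on $K\langle x_1,\dots,x_p\rangle$ by the substitutions $x_j\mapsto\sum_i g_{ij}x_i$,
and by the same substitutions on polynomial maps defined on $L^{\oplus p}$.
Denote by $W_p(\lambda)$ the irreducible polynomial $\mathrm{GL}_p(K)$-module with highest weight $\lambda$.
By a \emph{highest weight vector of weight $\lambda$} we mean an element, possibly zero,
that has multidegree $\lambda$ and is fixed by the upper unitriangular matrices.
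By Berele \cite{Be} and Drensky \cite{Dr1}, if $\lambda$ has at most $p$ parts, then $m_\lambda(\varrho)$
is the multiplicity of $W_p(\lambda)$ in $K\langle x_1,\dots,x_p\rangle$ modulo the weak identities of $\varrho$.
Equivalently, it is the dimension of the space of highest weight vectors of weight $\lambda$ modulo the weak identities.
A polynomial alternating in more than $\dim L$ variables is a weak identity,
so $m_\lambda(\varrho)=0$ if $\lambda$ has more than $\dim L$ parts.

For $L=\g$ we may therefore take $p=3$. We have $m_{(n)}(\varrho)=1$, since otherwise $\varrho(h)$ would be nilpotent,
and $[h,e]=e$ would give $\varrho(e)=0$ and $\varrho=0$.
As in \cite{DD}, we evaluate highest weight vectors on an orthonormal basis. Put
\[
M_\lambda=\{w(J_1,J_2,J_3)\mid w\text{ is a highest weight vector of weight }\lambda\}\subset U,
\]
where $w$ is taken from $K\langle x_1,x_2,x_3\rangle$. No information is lost by this evaluation:

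\begin{lemma}\label{lem:evaluation}
We have $m_\lambda(\varrho)=\dim M_\lambda/(M_\lambda\cap\Ann V)$.
\end{lemma}

\begin{proof}
We have to show that a highest weight vector $w$ with $w(J_1,J_2,J_3)\in\Ann V$ is a weak identity.
By the Gram--Schmidt process, each triple from a Zariski dense subset of $\g^{\oplus3}$ arises
by an upper triangular substitution from a triple $(gJ_1,gJ_2,gJ_3)$ with $g\in\mathrm{SO}_3(K)$.
The value of $w$ there is a scalar multiple of $g\cdot w(J_1,J_2,J_3)\in\Ann V$.
\end{proof}

For $(i,k)\in\Omega_\lambda$ define $\ep=\ep(i)\in\{0,1\}$ by $\ep\equiv a-i$.
The map $(i,k)\mapsto(i,\ep,k-\ep)$ is a bijection from $\Omega_\lambda$ onto the set of triples
$(i,\ep,l)\in\mathbb N_0\times\{0,1\}\times\mathbb N_0$ with
\begin{equation}\label{eq:triples}
i+\ep\in\{a,a-2,\dots\},\qquad \ep+l\in\{b,b-2,\dots\}.
\end{equation}
The set $\Omega_\lambda$ is known from Elliott's branching rule \cite{E}, which we shall use only in Section~\ref{sec:covariants}:

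\begin{theorem}[Elliott]\label{thm:Elliott}
As an $\mathrm{SO}_3(K)$-module, $W_3(\lambda)\cong\bigoplus_{(i,k)\in\Omega_\lambda}H_{i+k}$.
\end{theorem}

The rule is usually stated with $\max(a,b)$ and $\min(a,b)$ in place of $a$ and $b$.
This makes no difference, by the symmetry of \eqref{eq:triples}.

\section{The values of the highest weight vectors}\label{sec:values}

For $X=U$ or $X=S$ let $X[a,b]$ be the intersection of the following two subspaces:
the sum of the eigenspaces of $\ad h$ with eigenvalues $b,b-2,\dots,-b$,
and the sum of the eigenspaces of $\ad(\sqrt{-1}\,J_3)$ with eigenvalues $a,a-2,\dots,-a$.
(Eigenvalue conditions of this kind appear in Kostant's branching law \cite{K}.) Put
\[
N_\lambda=U[a,b]\cap U_{\le b+2c},\qquad n_k=c+1+\frac{b-k}2.
\]

\begin{lemma}\label{lem:upper}
We have $M_\lambda\subseteq N_\lambda$.
\end{lemma}

\begin{proof}
A highest weight vector $w$ of weight $\lambda$ has degree $\lambda_2+\lambda_3=b+2c$ in $x_2,x_3$,
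so its value lies in $U_{\le b+2c}$.
The evaluation intertwines $\ad h$ with the derivation
\[
x_1\mapsto0,\qquad x_2\mapsto\sqrt{-1}\,x_3,\qquad x_3\mapsto-\sqrt{-1}\,x_2.
\]
This derivation belongs to $sl(Kx_2+Kx_3)$ and is conjugate to $\mathrm{diag}(1,-1)$.
A non-zero $w$ generates an irreducible $sl(Kx_2+Kx_3)$-module with highest weight $b$,
on which the derivation has the eigenvalues $b,b-2,\dots,-b$.
The same argument applies to $\sqrt{-1}\,J_3$, the variables $x_1,x_2$, and the highest weight $a$.
\end{proof}

\begin{lemma}\label{lem:dimension}
The elements $\omega^sy_1^iy_2^\ep y_3^l$, where $s\ge0$ and $(i,\ep,l)$ satisfies \eqref{eq:triples}, form a basis of $S[a,b]$.
Moreover, $\dim N_\lambda=\sum_{(i,k)\in\Omega_\lambda}n_k$.
\end{lemma}

\begin{proof}
All the products $\omega^sy_1^iy_2^\ep y_3^l$ with $\ep\in\{0,1\}$ form a basis of $S$.
Since $y_+y_-=y_1^2-\omega$, the eigenspace of $\ad h$ with eigenvalue $\pm k$ is $K[y_1,\omega]y_\pm^k$ for $k\ge0$.
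So the sum of the eigenspaces with eigenvalues $b,b-2,\dots,-b$ is the $K[y_1,\omega]$-module generated by the forms in $y_2,y_3$
of degrees $b,b-2,\dots$. It is spanned by the basis elements with $\ep+l\in\{b,b-2,\dots\}$.
Interchanging the roles of $y_1$ and $y_3$ we get the other condition in \eqref{eq:triples}, and the first statement follows.

The leading forms of the basis elements with respect to the degree in $y_2,y_3$ are $(y_2^2+y_3^2)^sy_1^iy_2^\ep y_3^l$,
and they are linearly independent. Hence $S_{\le b+2c}$ is spanned by the basis elements with $2s+\ep+l\le b+2c$.
For $k=\ep+l\equiv b$ this inequality says $s<n_k$. It remains to apply $\sigma$.
\end{proof}

Write $M(a,b,c)$ for $M_\lambda$. The next lemma is an instance of Razmyslov's method \cite{Ra2}
of absorbing traces into alternating expressions.

\begin{lemma}\label{lem:absorb}
If $b+c>0$, then $M(a,b,c)$ is contained in each of $M(a+2,b,c)$, $M(a,b+2,c)$, and $M(a,b,c+1)$.
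\end{lemma}

\begin{proof}
For a linear transformation $T$ of $\g$ with transpose $T'$ we have
\[
\tr(T)[u,v]=[Tu,v]+[u,Tv]+T'[u,v],
\]
as one sees by taking the scalar product with a third vector and using $([u,v],z)=\det(u,v,z)$.
For $T=\ad x\ad y$ this becomes
\begin{equation}\label{eq:absorb}
-2(x,y)[u,v]=[[x,[y,u]],v]+[u,[x,[y,v]]]+[y,[x,[u,v]]].
\end{equation}
Let $\mathcal G$ be the space of maps $\g^{\oplus3}\to U$ given by elements of the commutator ideal of $K\langle x_1,x_2,x_3\rangle$.
By \eqref{eq:absorb}, $\mathcal G$ is stable under multiplication by the functions $(x_i,x_j)$ and $([x_1,x_2],x_3)$.
In particular, it is stable under multiplication by
\[
(x_1,x_1),\qquad (x_1,x_1)(x_2,x_2)-(x_1,x_2)^2,\qquad([x_1,x_2],x_3).
\]
These are highest weight vectors of weights $(2,0,0)$, $(2,2,0)$, $(1,1,1)$, and they take the value $1$ at $(J_1,J_2,J_3)$.

A highest weight vector $w$ with $\lambda_2=b+c>0$ lies in the commutator ideal,
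because only one-row diagrams occur in $K[x_1,x_2,x_3]$.
Multiplying the corresponding map by one of the three functions, we get a highest weight vector in $\mathcal G$
that has the required weight and the same value at $(J_1,J_2,J_3)$.
By complete reducibility it comes from a highest weight vector of the free algebra.
\end{proof}

\begin{theorem}\label{thm:values}
Let $\lambda_2>0$. Then $M_\lambda=N_\lambda\cap A_1$, and this space has codimension $\delta_\lambda$ in $N_\lambda$.
It has a basis consisting of the elements
\begin{equation}\label{eq:basis}
C^sJ_1^iJ_2^{\ep(i)}J_3^{k-\ep(i)},\qquad (i,k)\in\Omega_\lambda,\quad 0\le s<n_k,\quad (s,i,k)\ne(0,0,0).
\end{equation}
\end{theorem}

\begin{proof}
The following highest weight vectors have the indicated values at $(J_1,J_2,J_3)$.
The sums run over the three cyclic permutations $(\mu,\nu,\kappa)$ of $(1,2,3)$.
\[
\begin{array}{l|c|c}
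\text{highest weight vector}&(a,b,c)&\text{value}\\ \hline
x_1&(1,0,0)&J_1\\
{}[x_1,x_2]&(0,1,0)&J_3\\
{}[[x_1,x_2],x_1]&(1,1,0)&J_2\\
x_1[x_1,x_2]x_2-x_2[x_1,x_2]x_1-2[x_1,x_2]^2&(0,2,0)&C\\
\sum x_\mu[x_\nu,x_\kappa]&(0,0,1)&-C\\
{}[[[x_1,x_2],x_1],[x_1,x_2]]&(1,2,0)&J_1\\
\sum[x_\mu,[[x_\nu,x_\kappa],x_1]]&(1,0,1)&-2J_1
\end{array}
\]
Take an element \eqref{eq:basis} and write $s=s_1+s_2$ with $0\le s_1\le(b-k)/2$ and $0\le s_2\le c$.
Products of highest weight vectors are highest weight vectors,
so the first five rows show that our element lies in $M(i+\ep,k+2s_1,s_2)$.
If $k+s>0$, this space is contained in $M_\lambda$ by Lemma~\ref{lem:absorb}.
If $k=s=0$, then the element is $J_1^i$ with $i\ge1$ and $i\equiv a$, and $b$ is even.
By the first and the last two rows, $J_1^i$ lies in $M(i,2,0)$ and in $M(i,0,1)$.
Since $b\ge2$ or $c\ge1$, Lemma~\ref{lem:absorb} again puts it in $M_\lambda$.

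The elements \eqref{eq:basis} are linearly independent, because so are their leading terms $\pm\omega^sy_1^iy_2^\ep y_3^{k-\ep}$
in $\mathrm{gr}\,U=S$. By Lemma~\ref{lem:dimension} their number is $\dim N_\lambda-\delta_\lambda$.
On the other hand, $M_\lambda\subseteq N_\lambda\cap A_1$ by Lemma~\ref{lem:upper},
and $1\in N_\lambda\setminus A_1$ when $\delta_\lambda=1$. Comparing dimensions finishes the proof.
\end{proof}

\section{The cocharacter sequence of an arbitrary representation}\label{sec:main}

The basis \eqref{eq:basis} is not adapted to the ideals of $U$.
We shall construct a basis of $U[a,b]$ over $K[C]$ that is compatible with the filtration $U_{\le r}$
and with all the ideals $A_q$ simultaneously.

By fixing $k$ and $\ep=\ep(i)$ we partition $\Omega_\lambda$ into \emph{strings}
\begin{equation}\label{eq:string}
(i_0,k),\ (i_0+2,k),\ \dots,\ (i_0+2\alpha,k),\qquad i_0\in\{0,1\},\quad i_0+2\alpha=a-\ep.
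\end{equation}

\begin{definition}\label{def:detect}
Let $(i,k)\mapsto(i^*,k)$ be the involution of $\Omega_\lambda$ that reverses each string;
so $i^*=i_0+2(\alpha-r)$ if $i=i_0+2r$. A positive integer $q$ \emph{detects} $(i,k)$ if
\[
q\equiv i+k\ \text{ and }\ q>i+k,\qquad\text{or}\qquad q\not\equiv i+k\ \text{ and }\ q>i^*+k.
\]
We denote by $Q(i,k)$ the set of those elements of $Q$ that detect $(i,k)$.
\end{definition}

In the next three lemmas we fix a string \eqref{eq:string} and put $l=k-\ep$.
Let $p(t)=\sum_rp_rt^{l-2r}$ be the monic orthogonal polynomial of degree $l$
for the weight $(1-t^2)^{\alpha+i_0+\ep}$ on $[-1,1]$. It is a Gegenbauer polynomial with rational coefficients. Set
\[
z=y_1^{a-\ep}y_2^\ep\sum_rp_r\,\omega^ry_3^{l-2r}.
\]
This is a form of degree $i_0+k+2\alpha$, and $z\in S[a,k]\cap S_{\le k}$ by Lemma~\ref{lem:dimension}.

\begin{lemma}\label{lem:Gegenbauer}
We have $\Delta^{\alpha+1}z=0$.
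\end{lemma}

\begin{proof}
As $z$ has rational coefficients, we may work over $\mathbb R$.
Write $z=\sum_r\omega^rz_r$ with $z_r$ harmonic of degree $i_0+k+2(\alpha-r)$.
Since $\Delta^{r+1}(\omega^rz_r)=0$, it suffices to prove $z_r=0$ for $r>\alpha$.
Harmonic forms of different degrees are orthogonal on the unit sphere,
so it is enough to show that $z$ is orthogonal there to all monomials of degree less than $i_0+k$.
Changing the sign of $y_1$ or $y_2$, we see that only the monomials $y_1^{i_0+2\mu}y_2^{\ep+2\nu}y_3^\kappa$ need attention,
and for them the degree condition is $2\mu+2\nu+\kappa<l$.
In the coordinates
\[
y_1=\sqrt{1-t^2}\cos\varphi,\qquad y_2=\sqrt{1-t^2}\sin\varphi,\qquad y_3=t
\]
the area element is $dt\,d\varphi$, and the scalar product of $z$ with such a monomial is a multiple of
\[
\int_{-1}^1p(t)\cdot t^\kappa(1-t^2)^{\mu+\nu}\cdot(1-t^2)^{\alpha+i_0+\ep}\,dt.
\]
The middle factor has degree less than $l$, so the integral is zero.
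\end{proof}

Thus the span of $z,\Delta z,\dots,\Delta^\alpha z$ is stable under $\Delta$. Let $Z$ be its image under $\sigma$.
Since $\Delta$ preserves $S[a,k]$ and $S_{\le k}$, we have
\[
Z\subseteq U[a,k]\cap U_{\le k}\subseteq U[a,b].
\]
By the \emph{$k$-component} of an element of $U$ or $S$ we mean its component in the eigenspace of $\ad h$ with eigenvalue $k$.
Denote by $\Pi$ the span of $t^{i_0},t^{i_0+2},\dots,t^{i_0+2\alpha}$ in $K[t]$.

\begin{lemma}\label{lem:top}
{\rm (i)} The $k$-component of $u\in Z$ has the form $P_u(h-\frac k2)e^k$, and $u\mapsto P_u$ is a linear isomorphism $Z\to\Pi$.

{\rm (ii)} For $u\in Z$ and $q\ge1$ we have $u\in A_q$ if and only if $\pi_{q-k}$ divides $P_u$.
\end{lemma}

\begin{proof}
(i) The $k$-component of $z$ is a non-zero multiple of $y_1^{a-\ep}y_+^k$, and $\Delta(y_1^iy_+^k)=i(i-1)y_1^{i-2}y_+^k$.
So for $0\le r\le\alpha$ the $k$-component of $\sigma(\Delta^rz)$ is a non-zero multiple of the average of all words
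with $i=a-\ep-2r$ letters $h$ and $k$ letters $e$.
Such a word equals $\prod_{j=1}^i(h-k_j)\,e^k$, where $k_j$ is the number of letters $e$ in front of the $j$th letter $h$.
Reversing the word replaces the numbers $k_j$ by the numbers $k-k_j$.
Hence the average is $P(h-\frac k2)e^k$, where $P$ is monic of degree $i$ and $P(-t)=(-1)^iP(t)$. This gives (i).

(ii) The eigenvalues of $h-\frac k2$ on $e^kV_q$ are the roots of $\pi_{q-k}$. So for any $P\in K[t]$,
\begin{equation}\label{eq:divisibility}
P(h-\tfrac k2)e^k\in A_q\iff\pi_{q-k}\mid P.
\end{equation}
As $A_q$ is stable under $\ad h$, the condition in (ii) is necessary.

For the converse write $\pi_q(t)=\sum_r\beta_rt^{q-2r}$, where $\beta_0=1$.
Every $x\in\g$ with $(x,x)=-1$ is conjugate to $h$, so it satisfies $\pi_q(x)\in A_q$. By homogeneity and Zariski density,
\[
\sum_r(-1)^r\beta_r(x,x)^rx^{n-2r}\in A_q\qquad\text{for all }x\in\g\text{ and }n\ge q.
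\]
In $S$ we have $\Delta^rx^n=\frac{n!}{(n-2r)!}(x,x)^rx^{n-2r}$, and the powers $x^n$ span the forms of degree $n$. Therefore
\begin{equation}\label{eq:CH}
\sigma\Big(\sum_r(-1)^r\beta_r\frac{(n-2r)!}{n!}\Delta^rv\Big)\in A_q\quad\text{for each form $v\in S$ of degree }n\ge q.
\end{equation}
Let $(i,k)$ be a member of the string with $i\ge q-k$. Apply \eqref{eq:CH} to $v=\Delta^{(a-\ep-i)/2}z$, which has degree $i+k$.
By Lemma~\ref{lem:Gegenbauer} we get an element $u\in Z\cap A_q$, and $\deg P_u=i$.
Every non-zero multiple of $\pi_{q-k}$ in $\Pi$ has one of these degrees $i$.
Subtracting leading terms, we see that the polynomials $P_u$ just obtained span all such multiples. Now use (i).
\end{proof}

\begin{lemma}\label{lem:flags}
The space $\Pi$ has a basis $\{P_{i,k}\}$, indexed by the string, such that for each $q\ge1$
the multiples of $\pi_{q-k}$ in $\Pi$ are spanned by those $P_{i,k}$ for which $q$ does not detect $(i,k)$.
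\end{lemma}

\begin{proof}
Write the elements of $\Pi$ as $P=t^{i_0}R(t^2)$ with $\deg R\le\alpha$. The numbers
\[
\xi_j=(i_0+2j+1)^2/4,\qquad\eta_j=(i_0+2j)^2/4\qquad(j\ge0)
\]
are all distinct. Looking at the roots of $\pi_{q-k}$, we find for $\nu\in\mathbb Z$:
\begin{itemize}
\item if $q-k=i_0+2\nu$, then $\pi_{q-k}\mid P$ means $R(\xi_j)=0$ for $0\le j<\nu$;
\item if $q-k=i_0+2\nu-1$, then $\pi_{q-k}\mid P$ means $R(\eta_j)=0$ for $0\le j<\nu$.
\end{itemize}
For $i=i_0+2r$, $0\le r\le\alpha$, put
\[
P_{i,k}=t^{i_0}R_r(t^2),\qquad R_r(\tau)=\prod_{0\le j<r}(\tau-\xi_j)\prod_{0\le j<\alpha-r}(\tau-\eta_j).
\]
The matrix $(R_r(\xi_j))_{r,j=0}^\alpha$ is triangular with non-zero diagonal entries, so the $P_{i,k}$ form a basis of $\Pi$.
By counting dimensions, the solutions $R$ in the first case are spanned by the $R_r$ with $r\ge\nu$, that is, with $q\le i+k$.
In the second case they are spanned by the $R_r$ with $\alpha-r\ge\nu$.
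This inequality says $q<i^*+k$, which is equivalent to $q\le i^*+k$ by parity.
\end{proof}

\begin{proposition}\label{prop:adapted}
There are elements $u_{i,k}$, $(i,k)\in\Omega_\lambda$, with the following properties.

{\rm (i)} They form a basis of $U[a,b]$ over $K[C]$, and the elements $C^su_{i,k}$ with $0\le s<n_k$ form a basis of $N_\lambda$ over $K$.

{\rm (ii)} Let $q\ge1$. If $q$ does not detect $(i,k)$, then $u_{i,k}\in A_q$.
The remaining elements $u_{i,k}$ are linearly independent over $K$ modulo $A_q$.
\end{proposition}

\begin{proof}
In the space $Z$ belonging to the string of $(i,k)$, let $u_{i,k}$ be the element $u$ with $P_u=P_{i,k}$.
It does not depend on $c$, and its $k'$-components vanish for $k'>k$.
For a fixed $k$ there are at most two strings; if there are two, then the $P_{i,k}$ are even for one and odd for the other.
So all the $P_{i,k}$ with a fixed $k$ are linearly independent.

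(i) Suppose that $\sum F_{i,k}(C)u_{i,k}=0$ is a non-trivial relation, and let $k$ be the largest second index occurring in it.
The $k$-component of the relation is
\[
\sum_iF_{i,k}(C)P_{i,k}(h-\tfrac k2)e^k=0.
\]
This is impossible, because $U$ is a domain and $C,h$ are algebraically independent.
Since $C\in U_{\le2}$, the linearly independent elements $C^su_{i,k}$ with $s<n_k$ lie in $N_\lambda$.
They span it by Lemma~\ref{lem:dimension}. Letting $c$ grow, we see that the $u_{i,k}$ generate $U[a,b]$ over $K[C]$.

(ii) The first statement follows from Lemmas~\ref{lem:top} and~\ref{lem:flags}.
Suppose that a non-trivial combination $\sum\beta_{i,k}u_{i,k}$ of the remaining elements lies in $A_q$,
and again take the largest $k$ that occurs.
By \eqref{eq:divisibility}, $\pi_{q-k}$ divides $\sum_i\beta_{i,k}P_{i,k}$.
Being even or odd, it divides both the even and the odd part of this polynomial. This contradicts Lemma~\ref{lem:flags}.
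\end{proof}

We are ready for the main result of the paper.

\begin{theorem}\label{thm:main}
Let $\varrho$ be any non-zero representation of $sl_2(K)$, and let $(d,Q)$ be its type.
Then $m_\lambda(\varrho)=0$ if $\lambda$ has more than three parts, $m_{(n)}(\varrho)=1$,
and for $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_2>0$,
\begin{equation}\label{eq:main}
m_\lambda(\varrho)=\sum_{(i,k)\in\Omega_\lambda}\min\Big\{\frac{\lambda_2+\lambda_3-k}2+1,\ d+|Q(i,k)|\Big\}-\delta_\lambda.
\end{equation}
Here $\Omega_\lambda$ is given by \eqref{eq:Omega} and $Q(i,k)$ by Definition~\ref{def:detect},
and $\delta_\lambda$ is $1$ if $\lambda_1\equiv\lambda_2\equiv\lambda_3$ and $0$ otherwise.
\end{theorem}

\begin{proof}
Only \eqref{eq:main} remains to be proved. The first argument of the minimum is $n_k$.
Put $\mathcal A=A_1\cap\Ann V$. By Theorem~\ref{thm:values} we have $M_\lambda\cap\Ann V=N_\lambda\cap\mathcal A$,
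and together with Lemma~\ref{lem:evaluation} this gives
\[
m_\lambda(\varrho)=\dim N_\lambda/(N_\lambda\cap\mathcal A)-\delta_\lambda.
\]
If $\mathcal A=0$, we are done by Lemma~\ref{lem:dimension}.
Otherwise $\mathcal A=g(C)\mathcal B$, where $\mathcal B=\bigcap_{q\in Q}A_q$ and $\deg g=d$.
Multiplication by $g(C)$ is injective and commutes with $\ad\g$, so
\[
U[a,b]\cap\mathcal A=g(C)\,(U[a,b]\cap\mathcal B).
\]
By Proposition~\ref{prop:adapted}, an element $u=\sum F_{i,k}(C)u_{i,k}$ of $U[a,b]$ lies in $A_q$
if and only if $F_{i,k}(\gamma_q)=0$ whenever $q$ detects $(i,k)$.
The numbers $\gamma_q$ are distinct. Hence $u\in\mathcal A$ if and only if each $F_{i,k}(C)$ is divisible by
\[
g(C)\prod_{q\in Q(i,k)}(C-\gamma_q),
\]
a polynomial of degree $d+|Q(i,k)|$. Also, $u\in N_\lambda$ if and only if $\deg F_{i,k}<n_k$ for all $(i,k)$.
Thus the pair $(i,k)$ contributes $\min\{n_k,d+|Q(i,k)|\}$ to the dimension of $N_\lambda/(N_\lambda\cap\mathcal A)$.
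\end{proof}

The following special case answers \cite[Problem 3.10]{DD}.

\begin{theorem}\label{thm:irreducible}
Let $\varrho$ be an irreducible representation of $sl_2(K)$ of dimension $q\ge2$,
and let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_2>0$. Then
\[
m_\lambda(\varrho)=\begin{cases}
|\{(i,k)\in\Omega_\lambda\mid i+k<q\}|,&\text{if }q<\infty;\\
|\Omega_\lambda|,&\text{if }q=\infty\text{ and }\varrho(C)\ne0;\\
|\Omega_\lambda|-\delta_\lambda,&\text{if }q=\infty\text{ and }\varrho(C)=0.
\end{cases}
\]
\end{theorem}

\begin{proof}
The parity of $i+k$ is constant on a string, and $i\mapsto i^*$ permutes the string. So for each positive integer $q$,
\begin{equation}\label{eq:count}
|\{(i,k)\in\Omega_\lambda\mid q\text{ detects }(i,k)\}|=|\{(i,k)\in\Omega_\lambda\mid i+k<q\}|.
\end{equation}
In particular, $1$ detects exactly $\delta_\lambda$ pairs. Such a pair has $k=0$, and then $n_k\ge2$, because $b$ is even and $b+c>0$.
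In the three cases of the theorem the type is $(0,\{1,q\})$, $(1,\{1\})$, and $(1,\emptyset)$, respectively.
So $d+|Q(i,k)|$ is at most $2$ for a pair detected by $1$, and at most $1$ for any other pair.
Hence each minimum in \eqref{eq:main} equals its second argument, and the statement follows from \eqref{eq:count}.
\end{proof}

\begin{corollary}\label{cor:bound}
For the irreducible representation of dimension $q$, $2\le q<\infty$, we have $\max_\lambda m_\lambda(\varrho)=\lceil q^2/4\rceil$.
In general, the multiplicities $m_\lambda(\varrho)$ are bounded if and only if $\varrho(U)$ is finite dimensional,
and then their maximum is $\sum_{q\in Q\setminus\{1\}}\lceil q^2/4\rceil$.
\end{corollary}

\begin{proof}
If $d>0$, then \eqref{eq:main} gives $m_\lambda(\varrho)\ge|\Omega_\lambda|-1$ for $\lambda_2>0$, and this is unbounded.
Let $d=0$, so that $1\in Q$. By \eqref{eq:main}, for $\lambda_2>0$ the multiplicity is at most the sum of the numbers \eqref{eq:count}
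over $q\in Q\setminus\{1\}$, with equality if $c\ge|Q|$.
For odd $b$ the number \eqref{eq:count} is at most $(q-1)+(q-3)+\dots=\lfloor q^2/4\rfloor$.
For even $b$ it is at most
\[
\lceil q/2\rceil+(q-2)+(q-4)+\dots=\lceil q^2/4\rceil,
\]
and equality holds when $a$ and $b$ are both even and at least $q-1$.
\end{proof}

\begin{remark}\label{rem:examples}
(i) For $q=3$ one counts the pairs with $i\le a$, $k\le b$ among $(0,0)$, $(2,0)$, $(0,2)$ if $a,b$ are even,
among $(1,0)$, $(0,2)$ if $a$ is odd and $b$ is even, and among $(0,1)$, $(1,1)$ if $b$ is odd.
This recovers \cite[Theorem 3.7]{DD}.

(ii) The case $d=\infty$ gives the cocharacter sequence of the pair $(U,\g)$.
For example, for odd $b$ the multiplicity is $(a+1)(b+1)(b+4c+3)/8$.

(iii) If $V$ is finite dimensional and has $s$ isomorphism types of non-trivial irreducible summands,
then $m_{(c,c,c)}(\varrho)=\min\{c,s\}$ for $c\ge1$.
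\end{remark}

\section{The algebra of covariants and the codimensions}\label{sec:covariants}

In this section $\varrho$ is irreducible of dimension $q\ge2$.
For finite $q$ let $\mathcal E_p$ be the algebra of $\mathrm{SO}_3(K)$-equivariant polynomial maps $\g^{\oplus p}\to\End(V_q)$.
Let $\mathcal F_p$ be its unital subalgebra generated by the maps $(x_1,\dots,x_p)\mapsto\varrho(x_j)$;
it is the free algebra of rank $p$ modulo the weak identities of $\varrho$. Put
\[
\theta(n,q)=|\{j\in\mathbb N_0\mid j\le n,\ j<q,\ j\equiv n\}|,
\]
and let $T(n,j)$ be the coefficient of $t^j$ in $(t^{-1}+1+t)^n$.
The case $q=3$ of statement (i) below is contained in \cite[Theorem 4.2]{DD}.

\begin{theorem}\label{thm:codim}
{\rm (i)} For finite $q$ we have the $\mathrm{GL}_p(K)$-module isomorphism
\[
\mathcal E_p/\mathcal F_p\cong\bigoplus_{n\ge0}(\theta(n,q)-1)\,W_p(n).
\]

{\rm (ii)} For $n\ge1$ we have
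\[
c_n(\varrho)=\begin{cases}
T(n,0)-T(n,q)-\theta(n,q)+1,&\text{if }q<\infty;\\
T(n,0)-\lfloor n/2\rfloor,&\text{if }q=\infty\text{ and }\varrho(C)\ne0;\\
T(n,1)-\lceil n/2\rceil+1,&\text{if }q=\infty\text{ and }\varrho(C)=0.
\end{cases}
\]
\end{theorem}

\begin{proof}
In the three cases let $B$ be the direct sum of the $H_j$ with $j<q$, with $j\ge0$, and with $j\ge1$, respectively.
Put $\overline m_\lambda=\dim\Hom_{\mathrm{SO}_3(K)}(W_3(\lambda),B)$.
Theorems~\ref{thm:Elliott} and~\ref{thm:irreducible} give $m_\lambda(\varrho)=\overline m_\lambda$ for $\lambda_2>0$.
Moreover, $\overline m_{(n)}$ is $\theta(n,q)$, $\lfloor n/2\rfloor+1$, and $\lceil n/2\rceil$, respectively, while $m_{(n)}(\varrho)=1$.

For finite $q$ we have $B\cong\End(V_q)$. By the Cauchy formula, only partitions with at most three parts occur in $\mathcal E_p$,
and $W_p(\lambda)$ has multiplicity $\overline m_\lambda$. This proves (i).
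By Schur--Weyl duality,
\[
c_n(\varrho)=\dim\Hom_{\mathrm{SO}_3(K)}(\g^{\otimes n},B)-\overline m_{(n)}+1.
\]
The multiplicity of $H_j$ in $\g^{\otimes n}$ is $T(n,j)-T(n,j+1)$, and summation over $j$ gives (ii).
\end{proof}

\section{Representations of other simple Lie algebras}\label{sec:simple}

Let $K=\mathbb C$, let $L$ be a simple Lie algebra of finite dimension $N$, and put $\Gamma=\mathrm{Aut}(L)\subset\mathrm{GL}(L)$.
We regard $W_N(\lambda)$ also as a $\mathrm{GL}(L)$-module, and hence as a $\Gamma$-module.
Let $\varrho\ne0$ be a finite dimensional representation of $L$. Put
\[
B=\bigoplus\End(V'),
\]
where $V'$ runs over the isomorphism classes of the modules obtained from the non-trivial irreducible summands of $\varrho$
by twisting with elements of $\Gamma$.
The algebra $B$ is the quotient of $L\,U(L)$ by a $\Gamma$-stable ideal, so $\Gamma$ acts on it.
A polynomial without constant term is a weak identity of $\varrho$ if and only if it vanishes on the image of $L$ in $B$.
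The results below are modelled on those of Formanek \cite{F1,F2} and Regev \cite{Re} for generic matrices,
and the proof again absorbs traces by Razmyslov's method.

\begin{theorem}\label{thm:simple}
For every non-zero partition $\lambda=(\lambda_1,\dots,\lambda_N)$ we have
\[
m_\lambda(\varrho)\le\dim\Hom_\Gamma(W_N(\lambda),B).
\]
There is an integer $r=r(\varrho)$ such that equality holds whenever $\lambda_N\ge r$.
\end{theorem}

\begin{proof}
Let $\mathcal O=\mathbb C[L^{\oplus N}]$ and $\mathcal E=(\mathcal O\otimes B)^\Gamma$.
Let $\mathcal F\subseteq\mathcal E$ consist of the maps $L^{\oplus N}\to B$ given by non-commutative polynomials without constant term.
The two sides of the inequality are the multiplicities of $W_N(\lambda)$ in $\mathcal F$ and, by the Cauchy formula, in $\mathcal E$.
Let $R\subseteq\mathcal O^\Gamma$ be the subalgebra generated by the functions $\tr(\ad x_{j_1}\cdots\ad x_{j_s})$, $s\ge1$.
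It contains $D=\det(\tr(\ad x_i\ad x_j))$, a non-zero multiple of $\det(x_1,\dots,x_N)^2$.
The $W_N(\lambda)$-isotypic component of $\mathcal O$ is divisible by $\det^{\lambda_N}$.
So it suffices to find an $s$ with $D^s\mathcal E\subseteq\mathcal F$; then $r=2s$ works.

\emph{Step 1: $\mathcal E$ is a finitely generated $R$-module.}
If all the above traces vanish at a tuple, then the operators $\ad x_j$ generate a nilpotent associative algebra.
So the $x_j$ lie in the nilradical of a Borel subalgebra, and the tuple belongs to the null cone.
By Hilbert's theorem, $\mathcal O^\Gamma$ is finite over any subalgebra generated by homogeneous invariants that define the null cone.
Thus it is finite over $R$, and in particular $R$ is a finitely generated algebra.
The module of covariants $\mathcal E$ is finite over $\mathcal O^\Gamma$, hence over $R$.

\emph{Step 2: $R[D^{-1}]=\mathcal O^\Gamma[D^{-1}]$.}
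The set $X$ where $D\ne0$ is the set of bases of $L$. By Step 1 the $\mathrm{GL}_N(\mathbb C)$-equivariant morphism
$X/\Gamma\to\mathrm{Spec}\,R[D^{-1}]$ is finite and surjective.
Its source is a single orbit, so its target is a single orbit, and therefore smooth.
The structure constants of $L$ in the basis $x_1,\dots,x_N$ belong to $R[D^{-1}]$:
they are obtained by Cramer's rule from the functions $\tr(\ad[x_i,x_j]\ad x_k)$ and $\tr(\ad x_i\ad x_j)$.
Two bases with the same structure constants are conjugate under $\Gamma$. So the morphism is bijective,
and it is an isomorphism by Zariski's main theorem.

\emph{Step 3.} Let $\mathcal J\subseteq\mathcal F$ be spanned by the maps
\[
\Phi(l_1,\dots,l_N)=\sum_{\tau\in S_N}\mathrm{sign}(\tau)\,v_0l_{\tau(1)}v_1\cdots l_{\tau(N)}v_N,
\]
where the $l_j$ are Lie polynomials and the $v_j$ are monomials in $x_1,\dots,x_N$.
As $\Phi$ is alternating in $N=\dim L$ arguments, we have $\tr(T)\Phi=\sum_j\Phi(l_1,\dots,Tl_j,\dots,l_N)$ for $T\in\End(L)$.
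Taking for $T$ a product of operators $\ad x_i$, we get $R\mathcal J\subseteq\mathcal J$.

The values of $\mathcal J$ at a point $x\in X$ form an ideal of $B$. Consider its projection to a factor $\End(V')$.
The images of $x_1,\dots,x_N$ there are linearly independent, and the monomials in them span $\End(V')$.
Each linear transformation of $\End(V')$ is a sum of maps $u\mapsto vuv'$.
So the projection contains $\sum_\tau\mathrm{sign}(\tau)\psi_1(x_{\tau(1)})\cdots\psi_N(x_{\tau(N)})$
for arbitrary linear transformations $\psi_j$ of $\End(V')$.
Choosing $\psi_j(x_j)=1$ and $\psi_j(x_i)=0$ for $i\ne j$, we see that it contains $1$. Hence the ideal is $B$.

Since this holds at all points of $X$, Nakayama's lemma gives $\mathcal O[D^{-1}]\mathcal J=\mathcal O[D^{-1}]\otimes B$.
Applying the Reynolds operator and Step 2, we get
\[
\mathcal E[D^{-1}]=\mathcal O^\Gamma[D^{-1}]\mathcal J=R[D^{-1}]\mathcal J=\mathcal J[D^{-1}].
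\]
By Step 1, some power of $D$ annihilates the $R$-module $\mathcal E/\mathcal J$, as required.
\end{proof}

\begin{corollary}\label{cor:asymptotics}
There is a constant $\beta_L>0$, depending only on $L$, such that
\[
c_n(\varrho)\sim\beta_L\,(\dim B)\,n^{-N/2}N^n\qquad(n\to\infty).
\]
\end{corollary}

\begin{proof}
Put $\overline c_n=\dim\Hom_\Gamma(L^{\otimes n},B)$. If $\lambda\vdash n$ has at most $N$ parts and $\lambda_N<r$, then
\[
\chi_\lambda(1)\le\frac{n!}{\lambda_1!\cdots\lambda_N!}\le n^r(N-1)^n.
\]
Both $\dim W_N(\lambda)$ and the number of such $\lambda$ are polynomially bounded in $n$.
So by Theorem~\ref{thm:simple} and Schur--Weyl duality, $\overline c_n-c_n(\varrho)=O(n^s(N-1)^n)$ for some $s$.

Let $\Gamma_0$ be the automorphism group of a compact real form of $L$; it is a maximal compact subgroup of $\Gamma$, of dimension $N$.
Then $\overline c_n=\int_{\Gamma_0}\tr_L(g)^n\tr_B(g)\,dg$ with respect to the normalized Haar measure.
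The elements of $\Gamma_0$ are real orthogonal transformations and $-1\notin\Gamma_0$, so $|\tr_L(g)|<N$ for $g\ne1$.
Near the identity we have $\tr_L(e^{\ad x})=N+\frac12\tr((\ad x)^2)+\cdots$, and the quadratic term is negative definite.
Since $\tr_B(1)=\dim B$, Laplace's method gives $\overline c_n\sim\beta_L(\dim B)n^{-N/2}N^n$.
\end{proof}

\begin{remark}
The proof does not give an explicit value of $r(\varrho)$.
By Remark~\ref{rem:examples} (iii), already for $L=sl_2(\mathbb C)$ no single value works for all $\varrho$.
\end{remark}

\end{document}
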